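# The infinite swarm limit of barycentric Brownian bees

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the barycentric Brownian bees model, $N$ Brownian particles in $\mathbb R^d$ branch at rate one, and at each branching the particle farthest from the barycentre is removed. Addario-Berry, Lin and Tendron conjectured that the empirical measure seen from the barycentre converges, as $t\to\infty$ and then $N\to\infty$, to the principal Dirichlet eigenfunction of a ball. We prove this in every dimension. We also prove that the radius of the swarm converges, and that the two limits can be taken jointly. The starting point is the sum-of-squares Lyapunov function of Grinfeld, Volkov and Wade.

## 1. Introduction

Fix $d\ge1$ and $N\ge2$. The $N$ particles move as independent standard Brownian motions in $\mathbb R^d$, and each branches into two at rate 1. At a branching time, the one of the $N+1$ particles farthest from their barycentre is removed. Equivalently, the removed particle jumps to the branching site. Ties between distinct positions have probability zero. Let $\mu^N_t$ be the empirical probability measure at time $t$.

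Let $\mathcal P_2$ be the space of probability measures on $\mathbb R^d$ with finite second moment, with the Wasserstein distance $W_2$. For $\mu\in\mathcal P_2$ put
$$m(\mu)=\int x\,d\mu,\qquad V(\mu)=\int|x-m(\mu)|^2d\mu,\qquad R(\mu)=\sup_{x\in\operatorname{supp}\mu}|x-m(\mu)|.$$
The functions $m$ and $V$ are continuous, and $R$ is lower semicontinuous. Along a curve $(\mu_t)$ we write $m_t,V_t,R_t$. The translate of $\mu$ with barycentre $0$ is denoted by $\mu^\circ$.

Let $R_*$ be the radius of the ball on which $-\frac12\Delta$ has principal Dirichlet eigenvalue 1. Let $U$ be the principal eigenfunction on $B(0,R_*)$, extended by zero and normalised to be a probability density. We identify densities with measures. For $d=1$, $U(x)=2^{-1/2}\cos(\sqrt2x)$ on $|x|\le\pi/\sqrt8$.

### Previous results

Addario-Berry, Lin and Tendron [1] proved, for fixed $N$, that the centred process is Harris recurrent and that the barycentre satisfies an invariance principle. In [1, §4] they conjectured that $(\mu_t^N)^\circ$ "converges weakly as first $t\to\infty$, then $N\to\infty$, to a continuous Borel measure with compact support". They proposed as the limit the measure found in [2, 3], which is $U$. To my knowledge, no large-$N$ limit theorem for this model was known in any dimension.

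For ordinary Brownian bees, the particle farthest from a fixed origin is removed. For that model, Berestycki, Brunet, Nolen and Penington [2, 3] proved a hydrodynamic limit and convergence of the stationary measure to $U$. For removal of the leftmost particle on the line, the hydrodynamic limit is due to De Masi, Ferrari, Presutti and Soprano-Loto [4], and the stationary limit to Berestycki and Tough [5]. Mercer [6] treats removal from either end with prescribed probabilities.

The proofs in [2, 3] use a comparison principle for distances to the origin. That reduction is unavailable when the centre depends on the configuration. One must also exclude swarms that split into distant clusters, travel or oscillate.

### New results

Put $H(\mu)=W_2(\mu^\circ,U)^2+(R(\mu)-R_*)^2$.

**Theorem 1 (the conjecture).** The centred $N$-particle process has a unique invariant law $\pi_N$, to which it converges in total variation from every initial configuration. Moreover,
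$$\lim_{N\to\infty}\mathbb E_{\pi_N}H(\mu^N)=0 .$$

**Theorem 2 (joint limit).** There is $a=a(d)>0$ with the following property. Take any deterministic initial configurations, and any times $t_N$ with $at_N-\sqrt{V(\mu_0^N)}\to\infty$. Then for every $T<\infty$,
$$\sup_{|s|\le T}W_2\big(\mu^N_{t_N+s},\,U(\cdot-m^N_{t_N})\big)\to0\quad\text{in probability},$$
and $\int_0^1\mathbb E H(\mu^N_{t_N+s})\,ds\to0$.

Thus, for bounded initial variances, $t$ and $N$ may tend to infinity at arbitrary relative speeds.

To describe finite times, we use a weak form of the free boundary problem on a ball centred at the solution's own barycentre. Let $P_t$ be the heat semigroup.

**Definition.** A *flow* on $J=\mathbb R$ or $J=[0,\infty)$ is a continuous curve $(\mu_t)_{t\in J}$ in $\mathcal P_2$ such that

- **(F1)** $\mu_t\le e^{t-s}\mu_sP_{t-s}$ for all $s<t$;
- **(F2)** $\partial_t\mu=\frac12\Delta\mu+\mu$ in the sense of distributions in the open set
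$$D=\{(t,x):t\in\operatorname{int}J,\ |x-m_t|<R_t\}.$$

A flow is *bounded* if $\sup_tV_t<\infty$.

**Theorem 3 (finite times).** Suppose that the initial configurations are deterministic, lie in a fixed ball, and satisfy $\mu^N_0\to\mu_0$.

1. The processes $\mu^N$ are tight, and every limit is almost surely a bounded flow started from $\mu_0$.
2. Every bounded flow converges, as $t\to\infty$, to $U(\cdot-\xi)$ for some $\xi\in\mathbb R^d$.
3. Suppose that $\mu_0$ is invariant under a family of orthogonal maps with no common nonzero fixed vector, for example under $x\mapsto-x$. Then $\mu^N$ converges in probability, locally uniformly in time, to the Brownian bees solution of [2], recalled in §4.

The deterministic core of the proofs is the following Liouville theorem.

**Theorem 4.** Every bounded flow on $\mathbb R$ is constant in time and equal to a translate of $U$.

We do not prove uniqueness of the flow from a general asymmetric initial measure, and none of these theorems needs it. Nor do we address the separate question in [1] about the diffusivity of the barycentre.

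### Method

Grinfeld, Volkov and Wade [7] studied a fixed number of motionless points, in which the point farthest from the barycentre is repeatedly replaced by a uniform random point. Their key observation is that inserting any point and then deleting the farthest one cannot increase the sum of squared distances.

We use a quantitative form of this observation twice. It confines the swarm uniformly in $N$. The resulting drift inequality is also an equality for $U$, which forces the radius to converge.

As in [5], we then classify the subsequential limits. Our classification uses reflections, in the spirit of the moving plane method and its parabolic version [8].

## 2. The Lyapunov function

For a configuration $(x_i)$ write $y_i=x_i-m$, and let $\mathcal L$ be the generator. The particles form a subset of a branching Brownian motion, which supplies the integrability needed for Dynkin's formula below.

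**Lemma 2.1.** When particle $i$ branches, the change $\Delta_i$ in $V$ satisfies $\Delta_i\le-(R^2-|y_i|^2)/N\le0$. Moreover,
$$\mathcal LV\le d-(R^2-V)-2V/N. \tag{1}$$

*Proof.* For $n$ points $z_j$ with barycentre $\bar z$, let $G=\sum_j|z_j-\bar z|^2$. Deleting $z_k$ and recomputing the barycentre lowers $G$ by $\frac n{n-1}|z_k-\bar z|^2$. Hence deleting the farthest point minimises the new value of $G$, as in [7, Lemma 2.1].

Compare the actual deletion with that of a particle $k$ having $|y_k|=R$. This gives
$$N\Delta_i\le|y_i|^2-R^2-|y_i-y_k|^2/N .$$
Since $\sum_i|y_i-y_k|^2=N(V+R^2)\ge2NV$, we get $\sum_i\Delta_i\le-(R^2-V)-2V/N$. The Brownian motions contribute $d(1-1/N)$ to $\mathcal LV$. ∎

Inequality (1) has two immediate consequences. First,
$$\mathbb E\int_t^{t+1}R_s^2\,ds\le d+\mathbb E\int_t^{t+1}V_s\,ds+\mathbb EV_t-\mathbb EV_{t+1}. \tag{2}$$

Second, $\mathbb EV_1\le e^{-2/N}V_0+d$. With probability $e^{-N}$ there is no branching in $[0,1]$, and the centred configuration at time 1 is then a nondegenerate Gaussian on $\{\sum y_i=0\}$. The time-one transition laws from each sublevel set of $V$ therefore dominate a common nonzero measure. Harris's ergodic theorem [9] gives the first sentence of Theorem 1.

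For a bound uniform in $N$, we need $R^2-V$ to be large when $V$ is large. This can fail only if most particles lie close to a sphere. Set $h_0=1/8$ and $w=1/(32d^{3/2})$. Call a configuration *good* if at least $N/2$ particles satisfy $|y_i|\le R-w$, and *bad* otherwise.

**Lemma 2.2.** There are $\delta_N\to0$ such that, from every initial configuration, the configuration at time $h_0$ is bad with probability at most $\delta_N$.

*Proof.* Consider the shells $\{x:r-w<|x-z|\le r\}$. Each is covered by its intersections with the $2d$ cones $\{\pm(x-z)_j\ge|x-z|/\sqrt d\}$. A line in direction $j$ meets the corresponding piece in length at most $w\sqrt d$. So a Gaussian with covariance $h_0I$ and any mean gives any shell probability at most $4d^{3/2}w=1/8$.

Let $B_i$ be the driving Brownian motions. The points $x_i+B_i(h_0)$ are independent, and the shells form a class of finite VC dimension. The Vapnik–Chervonenkis bound, whose symmetrisation proof needs only independence, shows that with probability $1-o(1)$ no shell contains more than $N/4$ of these points. This is uniform in $(x_i)$.

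The number of jumps by time $h_0$ is at most a Poisson variable of mean $N/8$. Hence it is at most $N/4$ with probability $1-o(1)$. On these two events, no shell contains more than $N/2$ particles. Take $z=m$ and $r=R$. ∎

Put $Z=\sqrt{1+V}$, $a=w/64$ and $K_0=d/(2a)$.

**Proposition 2.3.** For each $\theta\ge1$ there is $N_0(\theta,d)$ such that, for $N\ge N_0$, every initial configuration and every $t\ge0$,
$$\mathbb Ee^{\theta Z_t}\le\frac{2d}{a}e^{\theta K_0}+e^{\theta(Z_0+d-at)}. \tag{3}$$

*Proof.* Let $\Phi=e^{\theta Z}$ and take $N\ge\theta/a$. Since $|\nabla V|^2=4V/N$, the Brownian part of $\mathcal L\Phi$ is at most
$$\Big(\frac{\theta d}{2Z}+\frac{\theta^2}{2N}\Big)\Phi\le\theta\Big(\frac d{2Z}+a\Big)\Phi .$$
Jumps never increase $\Phi$. Thus $\mathcal L\Phi\le\theta d\,\Phi$, and likewise $\mathcal L(\Phi^2)\le2\theta d\,\Phi^2$.

In a good configuration with $Z\ge K_0$, at least $N/2$ indices satisfy $\Delta_i\le-wR/N\le-w\sqrt V/N$. Each such branching lowers $Z$ by at least $w\sqrt V/(2NZ)\ge w/(4N)$. For large $N$, the jump part of $\mathcal L\Phi$ is then at most
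$$-\frac N2\big(1-e^{-\theta w/(4N)}\big)\Phi\le-4a\theta\Phi .$$
Consequently, in every configuration,
$$\mathcal L\Phi\le-2a\theta\Phi+2d\theta\big(e^{\theta K_0}+\Phi\mathbf 1_{\rm bad}\big).$$

Let $g(t)=\mathbb E\Phi_t$. Conditional Cauchy–Schwarz at time $t-h_0$ and Lemma 2.2 give
$$\mathbb E[\Phi_t;\text{bad at }t]\le e^{\theta dh_0}\delta_N^{1/2}g(t-h_0).$$
So, with $\varepsilon_N\to0$ depending only on $\theta$ and $d$,
$$g'(t)\le-2a\theta g(t)+2d\theta e^{\theta K_0}+\varepsilon_Ng(t-h_0)\quad\text{for a.e. }t\ge h_0 .$$

Let $\bar g$ be the right side of (3). On $[0,h_0]$ we have $g\le e^{\theta(Z_0+dh_0)}\le\bar g$. Once $\varepsilon_Ne^{a\theta h_0}\le a\theta$, we also have
$$\bar g'(t)+2a\theta\bar g(t)-2d\theta e^{\theta K_0}=a\theta\bar g(t)\ge\varepsilon_N\bar g(t-h_0).$$
Comparison on successive intervals of length $h_0$ gives $g\le\bar g$. ∎

## 3. Subsequential limits are flows

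**Lemma 3.1.** Suppose that the initial configurations, possibly random, are such that $\max_i|x_i|$ is tight. Then $(\mu^N)$ is tight in the Skorokhod space of $\mathcal P_2$-valued paths, and every limit is almost surely a flow on $[0,\infty)$.

*Proof.* Let $k(i)$ be the particle that would be removed if $i$ branched, and put $\kappa^N_t=N^{-1}\sum_i\delta_{x_{k(i)}}$. Adding a copy of a particle moves the barycentre by at most $R/(N+1)$. So $\kappa_t^N$ gives no mass to the time-$t$ section of
$$D^N=\Big\{(t,x):|x-m^N_t|<\big(1-\tfrac2{N+1}\big)R^N_t\Big\}.$$
For a smooth bounded function $\varphi$ with bounded derivatives,
$$\langle\mu_t^N,\varphi_t\rangle=\langle\mu^N_0,\varphi_0\rangle+\int_0^t\Big(\big\langle\mu_r^N,(\partial_r+\tfrac12\Delta+1)\varphi_r\big\rangle-\langle\kappa_r^N,\varphi_r\rangle\Big)dr+M_t, \tag{4}$$
where $M$ is a martingale with $\mathbb EM_t^2\le C_\varphi t/N$.

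*Tightness.* Dropping the removal term shows that $e^{-Ct}\langle\mu_t^N,(1+|x|^2)^2\rangle$ is a nonnegative supermartingale, given the initial state. Sets of measures with bounded fourth moment are compact in $\mathcal P_2$, so compact containment holds.

For $\varphi\in C_c^\infty(\mathbb R^d)$, (4) writes $\langle\mu_t^N,\varphi\rangle$ as a uniformly Lipschitz process plus a vanishing martingale. Jakubowski's criterion [10] gives tightness, and all limits are continuous. By Skorokhod representation, we may suppose that a subsequence converges to $\mu$ locally uniformly, almost surely.

*(F1).* Use (4) on $[s,t]$ with $\varphi_r=e^{t-r}P_{t-r}\varphi$, where $0\le\varphi\in C_c^\infty$, and drop the $\kappa^N$ term. Countably many choices of $s,t,\varphi$ suffice.

*(F2).* Every compact $Q\subset D$ lies in $D^N$ for large $N$. Otherwise there would be points $(t_N,x_N)\notin D^N$ converging along a subsequence to some $(t,x)\in Q$. Lower semicontinuity would give $|x-m_t|\ge\liminf R^N_{t_N}\ge R_t$, a contradiction.

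Thus, for a rational box $Q$ and a test function supported in $Q$, the $\kappa^N$ term in (4) eventually vanishes on the event $\{Q\subset D\}$. Taking countably many boxes and test functions proves (F2). ∎

The same semicontinuity argument shows that a locally uniform limit of flows is a flow.

## 4. Flows as killed Brownian motions

In §§4–5 the flow is deterministic. Under $\mathbb P_s$, let $(B_r)_{r\ge s}$ be a Brownian motion with $B_s\sim\mu_s$, and put
$$\tau=\inf\{r>s:(r,B_r)\notin D\}.$$
We write $\|\cdot\|$ for the total variation norm, normalised to be the $L^1$ norm on densities. The function $r\mapsto|B_r-m_r|-R_r$ is upper semicontinuous, so it attains its supremum on compact intervals.

**Lemma 4.1.** For $s<t$,
$$\mu_t=e^{t-s}\,\mathbb P_s(B_t\in\cdot\,,\ \tau>t). \tag{5}$$
In particular, $\tau-s$ is exponential with mean 1.

*Proof.* First let $s\in\operatorname{int}J$, so that $\mu_s$ has a density by (F1). Put $S=\max_{r\in[s,t]}(|B_r-m_r|-R_r)$.

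Iterating (F1) gives, for every finite $F\subset[s,t]$,
$$\mu_t\le e^{t-s}\mathbb P_s(B_t\in\cdot\,,\ |B_r-m_r|\le R_r\text{ for all }r\in F).$$
Let $F$ increase to a countable set for which the points $(r,R_r)$ are dense in the graph of $R$ over $[s,t]$. We obtain $\mu_t\le e^{t-s}\mathbb P_s(B_t\in\cdot\,,S\le0)$.

By (F2), interior regularity and continuity in time, $\mu$ has a smooth density $u\ge0$ in $D$. Let $(t,y)\in D$ and let $Y$ be a Brownian motion from $y$. The process $e^ru(t-r,Y_r)$ is a martingale when stopped on leaving a compact subset of $D$. Exhausting $D$ gives
$$u(t,y)\ge e^{t-s}\,\mathbb E\big[u(s,Y_{t-s});\ (t-r,Y_r)\in D\text{ for }0\le r\le t-s\big].$$
Integrating in $y$ and reversing time yields $\mu_t\ge e^{t-s}\mathbb P_s(B_t\in\cdot\,,S<0)$.

Given the increments of $B$, the starting points for which $S\le0$ form an intersection of closed balls. This set is convex, and $S<0$ in its interior. Its boundary is Lebesgue null, so $\mathbb P_s(S=0)=0$. This proves (5).

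For the endpoint of $J=[0,\infty)$, let $s\downarrow0$ and use $\|e^s\mu_0P_s-\mu_s\|=e^s-1$, which follows from (F1). ∎

Put $J'=\{t:t-1\in J\}$.

**Lemma 4.2.** For a bounded flow there are positive constants $C,K,\rho$, depending only on $d$ and $\sup V_t$, such that:

(a) $R_t\le R_s+C(t-s)^{1/4}$ whenever $0<t-s\le1$;

(b) on $J'$, the density of $\mu_t$ is at most $K$, we have $2\rho\le R_t\le K$, and $m$ is $K$-Lipschitz.

*Proof.* Let $h=t-s\le1$. By (5),
$$e^{-h}(m_t-m_s)=-\mathbb E_s[B_t-m_s;\tau\le t].$$
Cauchy–Schwarz gives $|m_t-m_s|\le C\sqrt h$.

(a) We have $\mathbb P_s(s+h/2<\tau\le t)\ge h/6$. By Doob's $L^4$ inequality, for a large constant $C_1$,
$$\mathbb P_s\Big(\sup_{r\in[s,t]}|B_r-B_s|>C_1h^{1/4}\Big)<h/6 .$$
Since $R_\tau\le|B_\tau-m_\tau|$, some $s_1\in(s+h/2,t]$ satisfies $R_{s_1}\le R_s+Ch^{1/4}$. If $s_1<t$, repeat the argument on $[s_1,t]$, and so on. The errors sum geometrically, and lower semicontinuity gives (a).

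(b) We have $\mathbb P_s(\tau\le s+1)>1/2$. For a large constant $C$, the event $\sup_{r\in[s,s+1]}|B_r-m_r|\le C$ also has probability greater than $1/2$. So $R_r\le C$ for some $r\in(s,s+1]$. With (a), this bounds $R$ above on $J'$.

By (F1), the density is at most $e(2\pi)^{-d/2}$ on $J'$, which bounds $R$ below. Finally, optional stopping gives
$$e^{-h}(m_t-m_s)=-\mathbb E_s[B_\tau-m_s;\tau\le t].$$
For $s\in J'$ the integrand is bounded and the event has probability at most $h$. ∎

The next lemma is a Gaussian anti-concentration estimate. It needs no regularity of the boundary.

**Lemma 4.3.** For every flow, every $0<h\le1$ and every $\varepsilon>0$,
$$\mathbb P_s\big(\tau\le s+h,\ |B_r-m_r|\le R_r+\varepsilon\text{ for all }r\in(s,s+h]\big)\le C_d\,\varepsilon h^{1/4}.$$

*Proof.* Cover the unit sphere by finitely many caps $\Theta_i=\{v:|v|=1,\ v\cdot v_i\ge1/2\}$, where $|v_i|=1$. For $g=2^{-j}h$, $j\ge1$, put $I_g=[s+g,s+2g]$ and
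$$S_{g,i}=\sup\{v\cdot(B_r-m_r)-R_r:\ r\in I_g,\ v\in\Theta_i\}.$$
On the event in the lemma, almost surely some $S_{g,i}$ lies in $[0,\varepsilon]$. Also
$$\mathbb P_s(S_{g,i}\ge0)\le\mathbb P_s(\tau\le s+2g)\le2g .$$
We may ignore any $g$ for which $R\equiv\infty$ on $I_g$.

On $I_g$ write $B_r=\sqrt g\,\zeta v_i+B'_r$, where $\zeta=v_i\cdot(B_{s+g}-B_s)/\sqrt g$. Then $\zeta$ is standard normal and independent of $(B'_r)_{r\in I_g}$. Given $B'$, the variable $S_{g,i}$ is a continuous function of $\zeta$ that increases at rate at least $\sqrt g/2$. Let $b$ be its zero.

The standard normal density at any $x\ge b$ is at most $C\,\mathbb P(\zeta\ge x)^{3/4}\le C\,\mathbb P(\zeta\ge b)^{3/4}$. Hence
$$\mathbb P_s(0\le S_{g,i}\le\varepsilon\mid B')\le C\varepsilon g^{-1/2}\,\mathbb P_s(S_{g,i}\ge0\mid B')^{3/4}.$$
By Jensen's inequality, the unconditional probability is at most $C\varepsilon g^{1/4}$. Sum over $i$ and $j$. ∎

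**Lemma 4.4 (stability of symmetry).** Let $\sigma$ be an isometry of $\mathbb R^d$, let $\sigma\mu_t$ be the image measure, and put $A(t)=\|\mu_t-\sigma\mu_t\|$. Suppose that $R_t+|m_t-\sigma m_t|\le\Lambda$ on $[s,s+T]$. Then on that interval
$$|m_t-\sigma m_t|\le\Lambda A(t),\qquad A(t)\le C(d,\Lambda,T)\,A(s).$$

*Proof.* Both measures are supported within distance $\Lambda$ of $m_t$, which gives the first inequality.

The curve $(\sigma\mu_t)$ is a flow with the same radii and with centres $\sigma m_t$. Let $h\le\min(1,T)$ and $\varepsilon=\max_{[s,s+h]}|m-\sigma m|$. Apply (5) to both flows, using the same Brownian paths for the common part $\mu_s\wedge\sigma\mu_s$ of their initial measures.

A path that survives for one flow but not for the other leaves the latter's domain, while staying within $\varepsilon$ of it. By Lemma 4.3,
$$\sup_{[s,s+h]}A\le e\big(A(s)+2C_d\varepsilon h^{1/4}\big)\le eA(s)+2eC_d\Lambda h^{1/4}\sup_{[s,s+h]}A .$$
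Choose $h$ so that the last coefficient is at most $1/2$, and iterate. ∎

We use the following results of [2], rescaled to the generator $\frac12\Delta$. For every probability measure $\nu$ there is a unique classical solution $(\tilde u,\tilde R)$, the *Brownian bees solution*, of
$$\partial_t\tilde u=\tfrac12\Delta\tilde u+\tilde u\ \text{ on }|x|<\tilde R_t,\qquad \tilde u=0\ \text{ on }|x|\ge\tilde R_t,\qquad\int\tilde u_t=1,$$
with $\tilde u$ continuous for $t>0$ and $\tilde u_t\to\nu$ as $t\downarrow0$. It has these properties.

- **(B1)** $\tilde R$ is continuous on $(0,\infty)$, and $\tilde u_t>0$ on $|x|<\tilde R_t$ [2, Theorem 1.1].
- **(B2)** $\tilde u_t=e^t\,\mathbb P(B_t\in\cdot\,,\ |B_r|<\tilde R_r\text{ for }0<r<t)$, where $B_0\sim\nu$ [2, Proposition 6.1].
- **(B3)** $\tilde R_t\to R_*$ as $t\to\infty$, uniformly over $\nu$ supported in a fixed ball [2, Theorem 2.2].

**Lemma 4.5.** A flow on $[0,\infty)$ with $m\equiv0$ is the Brownian bees solution started from $\mu_0$.

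*Proof.* This is a uniqueness statement for an inverse first-passage problem (compare [11]). Let $\tau,\tilde\tau$ be the exit times of one Brownian motion for the radii $R,\tilde R$. By (5) and (B2) they have the same exponential law. So we may define
$$g(t)=\mathbb P(\tau\le t<\tilde\tau)=\mathbb P(\tilde\tau\le t<\tau).$$
The first expression gives $dg\le\mathbb P(\tau\in dt,\ \tau<\tilde\tau)$, and this measure is carried by $\{t:R_t<\tilde R_t\}$. The second bounds $dg$ by a measure carried by the disjoint set $\{t:\tilde R_t<R_t\}$.

Hence $dg\le0$. As $g(0)=0$, we get $g\equiv0$, so $\tau=\tilde\tau$ almost surely. Now compare (5) with (B2). ∎

## 5. The Liouville theorem

Fix a bounded flow and a unit vector $v$, and put $f(t)=v\cdot m_t$. All times in this section lie in $J'$. The positive constants $c,C$ depend only on $d,K,\rho$.

We will show that when $f$ reaches its maximum over a long past interval, $\mu_t$ is almost symmetric about a hyperplane. Lemma 4.4 then prevents $f$ from advancing much further. The first step is that surviving paths rarely stay on one side of the centre.

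**Lemma 5.1.** For $s\le t$,
$$\mathbb P_s\big(v\cdot B_r>f(r)\text{ for all }r\in[s,t]\ \big|\ \tau>t\big)\le Ce^{-c(t-s)}.$$

*Proof.* Let $k_{s,t}(x,y)$ be the heat kernel multiplied by the probability that the Brownian bridge from $(s,x)$ to $(t,y)$ stays in $D$. These kernels satisfy the Chapman–Kolmogorov equations.

*Step 1.* We claim that for every $x$,
$$\int_{|z-m_{s+1}|\le\rho}k_{s,s+1}(x,z)\,dz\ge c\int k_{s,s+1}(x,z)\,dz. \tag{6}$$
Translate so that $s=0$ and $m_0=0$. We may assume that the right side is positive, so $|x|\le K$. Let $Y$ be a Brownian motion from $x$. In $C([0,1],\mathbb R^d)$ put
$$\mathcal K=\{\omega:|\omega_r|<R_r\text{ for all }r\},\qquad\mathcal A=\{\omega:|\omega_1|\le\rho\},$$
and let $p(b)=\mathbb P(Y-bm\in\mathcal K)$. The set $\mathcal K$ is open and convex, and contains a path starting at $x$. Hence $p(b)>0$ for all $b$. Log-concavity of Gaussian measures [12] gives
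$$p(0)^2\ge p(1)p(-1).$$

The Bessel process $|Y|$ is stochastically monotone. Its values at finitely many times can therefore be written as nondecreasing functions of independent uniform variables. By Harris's correlation inequality, $\{Y\in\mathcal A\}$ is positively correlated with $\{|Y_r|\le R_r-\eta\text{ for all }r\in F\}$ for finite $F$. Let $F$ increase as in Lemma 4.1, and then let $\eta\downarrow0$. This gives
$$\mathbb P(Y\in\mathcal A\cap\mathcal K)\ge\mathbb P(Y\in\mathcal A)\,p(0)\ge c\,p(0).$$

By the Cameron–Martin formula, the densities of the laws of $Y-m$ and $Y+m$ with respect to that of $Y$ have product $\exp(-\int_0^1|m'|^2)\ge e^{-K^2}$. Cauchy–Schwarz now gives
$$\mathbb P(Y-m\in\mathcal A\cap\mathcal K)\,p(-1)\ge e^{-K^2}\mathbb P(Y\in\mathcal A\cap\mathcal K)^2\ge c\,p(1)p(-1).$$
Dividing by $p(-1)$ proves (6). The proof applies equally to the time-reversed domain.

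*Step 2.* Unit-time kernels are bounded above by $(2\pi)^{-d/2}$. They also satisfy
$$k_{r,r+1}(z',z)\ge c\qquad\text{if }|z'-m_r|\le\rho\text{ and }|z-m_{r+1}|\le\rho .$$
Indeed, join $z'$ to $z$ by the path $m$ plus a linear function. This path is uniformly Lipschitz and stays within $\rho$ of $m$. By Cameron–Martin, the bridge stays at distance less than $\rho$ from it with probability at least $c$. It then stays in $D$, because $R\ge2\rho$.

Put $\alpha(x)=\int k_{s,s+1}(x,z)\,dz$ and $\beta(y)=\int k_{s+3,s+4}(z,y)\,dz$. The bounds just proved, together with (6) and its time reversal, show that
$$k_{s,s+2}(x,z)\,k_{s+2,s+4}(z,y)$$
is at most $C\alpha(x)\beta(y)$ for all $z$, and at least $c\,\alpha(x)\beta(y)$ when $|z-m_{s+2}|\le\rho$. It vanishes when $|z-m_{s+2}|\ge K$.

Half of the ball $B(m_{s+2},\rho)$ lies in $\{v\cdot z\le f(s+2)\}$. Therefore
$$\int_{v\cdot z>f(s+2)}k_{s,s+2}(x,z)\,k_{s+2,s+4}(z,y)\,dz\le(1-c)\,k_{s,s+4}(x,y).$$
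Apply this on $\lfloor(t-s)/4\rfloor$ consecutive intervals of length 4. ∎

**Lemma 5.2.** Suppose that $f\le\lambda$ on $[s,t]$, and let $\sigma$ be the reflection in the hyperplane $\{v\cdot x=\lambda\}$. Then
$$\|\mu_t-\sigma\mu_t\|\le C\big(\lambda-f(t)+e^{-c(t-s)}\big)^{1/2}.$$

*Proof.* Put $\ell(x)=v\cdot x-\lambda$ and $\Pi=\{\ell>0\}$. For $x\in\Pi$ and $r\in[s,t]$ we have $|\sigma x-m_r|\le|x-m_r|$.

Take a path that meets the hyperplane and ends in $\Pi$, and reflect it after its last visit to the hyperplane. This preserves Wiener measure, by the symmetry of the sign of the last excursion. It also sends surviving paths to surviving paths. Paths that stay in $\Pi$ throughout are controlled by Lemma 5.1. So (5) gives
$$\mu_t(E)\le\mu_t(\sigma E)+\eta\quad\text{for all Borel }E\subset\Pi,\qquad\eta=Ce^{-c(t-s)}.$$

Let $u$ be the density of $\mu_t$, and put $\psi=u-u\circ\sigma$. Then $\int_\Pi\psi^+\le\eta$. Also $\ell\le K$ on the support of $u$, and
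$$\int_\Pi\ell\psi=\int\ell u=f(t)-\lambda .$$
Hence
$$\int_\Pi\ell|\psi|=2\int_\Pi\ell\psi^+-\int_\Pi\ell\psi\le2K\eta+\lambda-f(t)=:\delta .$$
The region $\ell\ge\sqrt\delta$ contributes at most $\sqrt\delta$ to $\int_\Pi|\psi|$. The rest contributes at most $\mu_t(|\ell|<\sqrt\delta)$, which is at most $C\sqrt\delta$ by Lemma 4.2(b). ∎

**Lemma 5.3.** For every $s\in J'$ and every integer $L\ge0$,
$$\sup_{[s,\infty)}f\le\max_{[s,s+L]}f+Ce^{-cL},\qquad\inf_{[s,\infty)}f\ge\min_{[s,s+L]}f-Ce^{-cL}. \tag{7}$$

*Proof.* Let $M_n=\max_{[s,s+n]}f$. If $M_{n+1}>M_n$, let $t$ be the first time in $[s+n,s+n+1]$ at which $f(t)=M_n$. Then $f\le M_n$ on $[s,t]$. Lemma 5.2 with $\lambda=M_n$ gives $\|\mu_t-\sigma\mu_t\|\le Ce^{-cn}$.

On $[t,t+1]$ we have $|m-\sigma m|=2|f-M_n|\le2K$. Lemma 4.4 with $\Lambda=3K$ gives $|f-M_n|\le Ce^{-cn}$ there. Thus $M_{n+1}-M_n\le Ce^{-cn}$, and we sum over $n\ge L$. Replacing $v$ by $-v$ gives the second inequality. ∎

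**Proof of Theorem 4.** Here $J'=\mathbb R$. Taking $L=0$ in (7) shows that $f$ is bounded. Let $\lambda=\sup f$.

For any $T$, take $s=T-L$ in (7) and let $L\to\infty$. This gives $\sup_{(-\infty,T]}f=\lambda$. So there are times $t_n\to-\infty$ with $f(t_n)\to\lambda$.

Let $\sigma$ be the reflection in $\{v\cdot x=\lambda\}$. Lemma 5.2, with $s\to-\infty$, gives $\|\mu_{t_n}-\sigma\mu_{t_n}\|\to0$. For each fixed $L$, Lemma 4.4 then gives $\min_{[t_n,t_n+L]}f\to\lambda$. The second inequality in (7), with $s=t_n$, yields $\inf_{\mathbb R}f\ge\lambda-Ce^{-cL}$. Hence $f\equiv\lambda$.

Since $v$ was arbitrary, $m$ is constant, and we may assume $m\equiv0$. By Lemma 4.5, the flow after any time $s$ is the Brownian bees solution started from $\mu_s$. These measures are supported in a fixed ball. Letting $s\to-\infty$ and using (B1) and (B3) gives $R_t=R_*$ for all $t$.

Now (5) says that $\mu_t=e^{t-s}\mu_sQ_{t-s}$, where $Q$ is the Dirichlet heat semigroup of $B(0,R_*)$. The densities $\mu_s$ are bounded in $L^2$, and the second Dirichlet eigenvalue exceeds 1. Letting $s\to-\infty$ shows that $\mu_t$ has no component orthogonal to $U$. Since it has mass one, $\mu_t=U$. ∎

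## 6. Proofs of Theorems 1–3

**Proof of Theorem 2.** Take $a$ as in §2, and let $\nu^N_s$ be $\mu^N_{t_N+s}$ translated by $-m^N_{t_N}$. Fix $T$. By (3) with $\theta=1$, the variables $V^N_{t_N+s}$, for $|s|\le T+1$ and large $N$, are uniformly integrable.

By (2), there are deterministic times $s_N\in[t_N-T-1,t_N-T]$ at which $\mathbb E(R^N_{s_N})^2$ is bounded. Apply Lemma 3.1 to the process started at time $s_N$ and translated by $-m^N_{s_N}$, passing to a subsequence on which $t_N-s_N$ converges. A diagonal argument in $T$ shows that every subsequence of $(\nu^N)$ has a further subsequence converging in law to a random flow $\nu$ on $\mathbb R$, with $m(\nu_0)=0$.

By (3) and Fatou's lemma,
$$\mathbb Ee^{\theta Z(\nu_s)}\le(2d/a)e^{\theta K_0}\qquad\text{for all }\theta\ge1\text{ and all }s .$$
Letting $\theta\to\infty$ and using continuity in $s$, we get $\sup_sZ(\nu_s)\le K_0$ almost surely. By Theorem 4, $\nu_s=U$ for all $s$. This proves the first assertion.

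By uniform integrability, $\mathbb EW_2((\mu^N_{t_N+s})^\circ,U)^2\to0$ and $\mathbb EV^N_{t_N+s}\to V(U)$, uniformly for $s\in[0,1]$.

It remains to treat the radius. Both $U$ and $q=R_*^2-|x|^2$ vanish on the sphere of radius $R_*$. Green's identity on the ball gives
$$R_*^2-V(U)=\int qU=-\tfrac12\int q\,\Delta U=-\tfrac12\int U\Delta q=d .$$
So (2) yields
$$\limsup_{N\to\infty}\int_0^1\mathbb E(R^N_{t_N+s})^2\,ds\le d+V(U)=R_*^2 .$$
Lower semicontinuity of $R$ and Fatou's lemma give $\liminf\int_0^1\mathbb ER^N_{t_N+s}\,ds\ge R_*$. Expanding the square shows that $\int_0^1\mathbb E(R^N_{t_N+s}-R_*)^2ds\to0$. ∎

**Proof of Theorem 1.** Ergodicity was proved in §2. Start all particles at the origin. Convergence in total variation and truncation of $H$ give
$$\mathbb E_{\pi_N}H\le\liminf_{t\to\infty}\int_0^1\mathbb EH(\mu^N_{t+s})\,ds .$$
Theorem 2 applies to every sequence $t_N\to\infty$, so the right side tends to $0$ as $N\to\infty$. ∎

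**Proof of Theorem 3.**

*Part 1.* Lemma 3.1 gives tightness and shows that limits are flows. Letting $N\to\infty$ and then $\theta\to\infty$ in (3) gives $\sup_tZ_t\le\max(K_0,Z_0+d)$ almost surely.

*Part 2.* Consider the curves $s\mapsto\mu_{t+s}$, translated by $-m_t$, as $t\to\infty$. By Lemma 4.2, their supports are uniformly bounded on compact time intervals. They are equicontinuous, because $\|e^h\mu_rP_h-\mu_{r+h}\|=e^h-1$.

Every limit point is a bounded flow on $\mathbb R$ with barycentre $0$ at time $0$, and so equals $U$ by Theorem 4. Hence $\mu_t^\circ\to U$, and the oscillation of $m$ on $[t,t+L]$ tends to $0$ for each $L$. By (7), the oscillation of $m$ on $[t,\infty)$ also tends to $0$. Thus $m_t$ converges to some $\xi$.

*Part 3.* Consider any limit flow. Since $R_0<\infty$, Lemma 4.2(a) bounds $R$ on compact time intervals. If $\sigma\mu_0=\mu_0$, Lemma 4.4 gives $\sigma m_t=m_t$ for all $t$. The symmetry assumption therefore forces $m\equiv0$, and Lemma 4.5 identifies the flow. The limit is deterministic and continuous, so the convergence holds in probability, locally uniformly in time. ∎

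**Remark.** The order $\sqrt{V_0}$ of the waiting time in Theorem 2 cannot be improved. Take $\mu_0=\frac12(\delta_{Lv}+\delta_{-Lv})$ with $|v|=1$, so that $V_0=L^2$. By Theorem 3 the limit flow has $m\equiv0$. By (F1), its mass in $B(0,R_*)$ at time $L/2$ is at most $\exp\big(L/2-(L-R_*)^2/L\big)$ for $L>R_*$. This tends to $0$ as $L\to\infty$.

## References

1. L. Addario-Berry, J. Lin, T. Tendron, *Barycentric Brownian bees*, Ann. Appl. Probab. 32 (2022), 2504–2539.
2. J. Berestycki, É. Brunet, J. Nolen, S. Penington, *A free boundary problem arising from branching Brownian motion with selection*, Trans. Amer. Math. Soc. 374 (2021), 6269–6329.
3. J. Berestycki, É. Brunet, J. Nolen, S. Penington, *Brownian bees in the infinite swarm limit*, Ann. Probab. 50 (2022), 2133–2177.
4. A. De Masi, P. A. Ferrari, E. Presutti, N. Soprano-Loto, *Hydrodynamics of the $N$-BBM process*, arXiv:1707.00799.
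5. J. Berestycki, O. Tough, *Selection principle for the $N$-BBM*, arXiv:2407.05792.
6. J. Mercer, *Two-sided free boundary problems arising from branching-selection particle systems*, arXiv:2510.12701.
7. M. Grinfeld, S. Volkov, A. R. Wade, *Convergence in a multidimensional randomized Keynesian beauty contest*, arXiv:1301.0887.
8. P. Poláčik, *Estimates of solutions and asymptotic symmetry for parabolic equations on bounded domains*, Arch. Ration. Mech. Anal. 183 (2007), 59–91.
9. M. Hairer, J. C. Mattingly, *Yet another look at Harris' ergodic theorem for Markov chains*, Progr. Probab. 63 (2011), 109–117.
10. A. Jakubowski, *On the Skorokhod topology*, Ann. Inst. H. Poincaré Probab. Statist. 22 (1986), 263–285.
11. E. Ekström, S. Janson, *The inverse first-passage problem and optimal stopping*, Ann. Appl. Probab. 26 (2016), 3154–3177.
12. C. Borell, *Convex measures on locally convex spaces*, Ark. Mat. 12 (1974), 239–252.
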